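\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\DeclareMathOperator*{\per}{per}
\DeclareMathOperator*{\perdet}{perdet}
\newcommand{\A}{\mathbb{A}_q}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{Zeros of the Gaussian Laurent series on an annulus:\\
a Hilbert space proof of the\\ permanental-determinantal formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Katori and Shirai showed that each correlation function of the zeros of the
i.i.d.~Gaussian Laurent series on an annulus is the product of a permanent,
a determinant and a ratio of two theta functions. Their proof calls on
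Ramanujan's ${}_1\psi_1$ sum, the addition formula of Weierstrass and the
elliptic determinant of Frobenius. We give a short proof, for all values of the
parameters, which quotes none of these. Multiplication by a function of constant
modulus on each boundary circle is an isometry between weighted Hardy spaces.
This fact and one residue evaluate both the numerator and the denominator of
the general Kac--Rice formula. As a supplement we answer a question of
Katori and Shirai by deriving the fourth-power decay of the unfolded
2-correlation function from a fourth difference.
\end{abstract}

\section{Introduction and Main Results}

\subsection{Gaussian Laurent series and weighted Szeg\H{o} kernel}

A \textit{Gaussian analytic function} (GAF) is a random analytic function whose
finite-dimensional distributions are centered complex Gaussian \cite{HKPV09}.
Its zeros form a point process. By the $n$-point \textit{correlation function}
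$\rho^n$ we mean the density of the $n$-th factorial moment measure of this
process with respect to $(m/\pi)^{\otimes n}$, where $m$ is the Lebesgue measure
on $\C$.

Let $\zeta_k$, $k\in\Z$, be independent standard complex Gaussian variables.
Peres and Vir\'ag \cite{PV05} found that the zeros of $\sum_{k\ge0}\zeta_kz^k$ in
the unit disk $\D$ are determinantal. According to Abreu \cite{Abr26}, this is
essentially the only nondegenerate GAF whose zeros are determinantal with a
Hermitian kernel. Katori and Shirai \cite{KS22} discovered that an exact formula
nevertheless survives on the annulus $\A:=\{z\in\C:q<|z|<1\}$, $0<q<1$, for the series
\[
X^r(z):=\sum_{k\in\Z}\zeta_k\frac{z^k}{\sqrt{1+rq^{2k}}},\qquad r>0.
\]
(See \cite{ZG26} for recent work on the fluctuations of its zeros.)
The purpose of this paper is to simplify the proof of that formula.

For $f=\sum_{k\in\Z}a_kz^k$ analytic on $\A$, put
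\[
\|f\|_r^2:=\sum_{k\in\Z}(1+rq^{2k})|a_k|^2\in[0,\infty].
\]
The functions of finite norm form the weighted Hardy space $H^2_r$.
It has the orthonormal basis $z^k/\sqrt{1+rq^{2k}}$, $k\in\Z$, so its reproducing
kernel is the \textit{weighted Szeg\H{o} kernel}
\[
S(z,w;r):=\sum_{k\in\Z}\frac{(z\overline w)^k}{1+rq^{2k}},\qquad z,w\in\A.
\]
On compact subsets of $\A$ the basis functions decay geometrically as
$|k|\to\infty$. Thus $X^r$ is a GAF on $\A$, and its covariance kernel is
$S(\cdot,\cdot;r)$.

\subsection{Adding zeros by an isometry}

We use the theta function
\begin{equation}
\theta(y):=\prod_{k=0}^\infty(1-q^{2k}y)(1-q^{2k+2}/y),\qquad y\in\C\setminus\{0\},
\label{eqn:theta}
\end{equation}
and the following analogue of a Blaschke factor, taken from \cite{MS94,KS22}:
\[
h_\alpha(z):=\frac{z\,\theta(\alpha/z)}{\theta(\overline\alpha z)},\qquad \alpha\in\A.
\]
Given distinct points $z_1,\dots,z_n\in\A$, set
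\[
\gamma_k:=\prod_{\ell=1}^kh_{z_\ell},\qquad
P_k:=\prod_{\ell=1}^k|z_\ell|^2,\qquad 0\le k\le n,
\]
so that $\gamma_0=P_0=1$. Our argument rests on the next proposition, which is
proved in Section~\ref{sec:proof_key}.

\begin{prop}\label{thm:key}
Let $r>0$ and let $z_1,\dots,z_n\in\A$ be distinct.
\begin{description}
\item{\rm (i)} For $0\le k\le n$, the map $g\mapsto\gamma_kg$ is unitary from
$H^2_{rP_k}$ onto $\{f\in H^2_r:f(z_1)=\dots=f(z_k)=0\}$.
The reproducing kernel of this subspace is
\begin{equation}
S^{(k)}(z,w;r)=\gamma_k(z)\overline{\gamma_k(w)}\,S(z,w;rP_k).
\label{eqn:conditional}
\end{equation}
\item{\rm (ii)} We have
\begin{equation}
\det_{1\le i,j\le n}[S(z_i,z_j;r)]
=\frac{\theta(-rP_n)}{\theta(-r)}\prod_{k=1}^n|\gamma_n'(z_k)|>0.
\label{eqn:det}
\end{equation}
\end{description}
\end{prop}

\begin{rem}
Neither identity is new. The first is due to McCullough and Shen \cite{MS94} for
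$k=1$ and was iterated in \cite{KS22}. The second is a form of the Hermitian case
of Frobenius' determinant. The tools by which we reach them are classical too.
That multiplication by an inner function carries one Hardy space of a multiply
connected domain into another is familiar from Sarason \cite{Sar65} and
Abrahamse and Douglas \cite{AD76}. The relation between the kernels of these
spaces and theta function identities is studied in \cite{BC96,McC96}.
On the disk, the orthogonalization that leads from (i) to (ii) is the
Malmquist--Takenaka construction (see, e.g., \cite{CP21}). Our contribution is to
show that these tools can replace the elliptic identities in the computation of
the correlation functions.
\end{rem}

\subsection{Correlation functions of the zeros}

For a square matrix $M$, write $\perdet M:=\per M\cdot\det M$.
The main theorem of \cite{KS22} is the following.

\begin{thm}[Katori and Shirai {\cite[Theorem 1.3]{KS22}}]\label{thm:main}
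Let $q\in(0,1)$ and $r>0$. The zeros of $X^r$ have correlation functions of all
orders with respect to $m/\pi$, namely
\begin{equation}
\rho^n(z_1,\dots,z_n;r)
=\frac{\theta(-r)}{\theta\big(-r\prod_{k=1}^n|z_k|^4\big)}
\perdet_{1\le i,j\le n}\Big[S\Big(z_i,z_j;r\prod_{\ell=1}^n|z_\ell|^2\Big)\Big]
\label{eqn:main}
\end{equation}
for $n\in\N$ and $z_1,\dots,z_n\in\A$.
\end{thm}

The proof is in Section~\ref{sec:proof_main}. Like those in \cite{PV05,KS22}, it
starts from the Kac--Rice formula for a general GAF (Proposition~\ref{thm:KR}),
and it differentiates the conditional kernel as they do. That formula is the only
result we quote beyond elementary complex analysis and Hilbert space geometry.

\begin{rem}
The work lies in evaluating the numerator and the denominator of the Kac--Rice
formula. In \cite{KS22} this takes three separate identities. Ramanujan's
${}_1\psi_1$ sum turns $S$ into a theta quotient, Weierstrass' addition formula
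gives the conditional kernel, and Frobenius' formula converts a double product of
theta functions into determinants. The account in \cite{Kat22} also goes through
Frobenius' formula, and we know of no other proof.

Here the addition formula is replaced by the boundary values of $|h_\alpha|$.
The determinant needs no identity of its own, because it is a telescoping product
of values of the kernels (\ref{eqn:conditional}). A closed form for $S$ is used
only on the diagonal. It is Kronecker's special case of the ${}_1\psi_1$ sum, and
one residue proves it.
\end{rem}

\subsection{Unfolded 2-correlation function near the boundary}

Katori and Shirai applied (\ref{eqn:main}) to the unfolded 2-correlation function
of two opposite points,
\[
G(x;r):=\frac{\rho^2(-x,x;r)}{\rho^1(-x;r)\,\rho^1(x;r)},\qquad q<x<1.
\]
Let $\wp$ be the Weierstrass function with periods $2\pi$ and $-2\sqrt{-1}\log q$.
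Put $e_1:=\wp(\pi)$, and let $g_2$ be the usual invariant, so that
$\wp''=6\wp^2-g_2/2$.

\begin{thm}[Katori and Shirai {\cite[Theorem 1.6 (i)]{KS22}}]\label{thm:decay}
For $r>0$, put $W:=\wp(\pi-\sqrt{-1}\log r)$ and
$\kappa:=5W^2+2e_1W-e_1^2-g_2/2$. Then
\[
G(x;r)=\begin{cases}
1+\kappa\,(1-x^2)^4+O((1-x)^5), & x\uparrow1,\\
1+\kappa\,q^{-8}(x^2-q^2)^4+O((x-q)^5), & x\downarrow q.
\end{cases}
\]
\end{thm}

They obtained this by computing four derivatives one after another, and asked for
a simpler proof \cite[Section 4, problem (3)]{KS22}. We supply one in
Section~\ref{sec:proof_decay}. It is not needed for Theorem~\ref{thm:main}.

Section~\ref{sec:prelim} recalls the Kac--Rice formula and proves two lemmas.
Section~\ref{sec:proofs} contains the proofs of the three statements above, and
Section~\ref{sec:concluding} closes with two remarks.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conditional kernels and the Kac--Rice formula}

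Let $X$ be a GAF on a domain $D$ whose covariance kernel $S$ is the reproducing
kernel of a Hilbert space $H$. Put $v_w:=S(\cdot,w)$ and fix $z_1,\dots,z_n\in D$.
Let $\Pi_k$ be the orthogonal projection onto
\[
\{v_{z_1},\dots,v_{z_k}\}^\perp=\{f\in H:f(z_1)=\dots=f(z_k)=0\}.
\]
The reproducing kernel of this subspace is
$S^{(k)}(z,w)=\langle\Pi_kv_w,\Pi_kv_z\rangle$. Gaussian conditioning is orthogonal
projection, so $S^{(k)}$ is also the covariance kernel of $X$ given
$X(z_1)=\dots=X(z_k)=0$. The Gram--Schmidt process replaces the vectors $v_{z_k}$
by the orthogonal vectors $\Pi_{k-1}v_{z_k}$ without changing their Gram
determinant. Hence
\begin{equation}
\det_{1\le i,j\le n}[S(z_i,z_j)]=\prod_{k=1}^nS^{(k-1)}(z_k,z_k).
\label{eqn:Gram}
\end{equation}

We use the Kac--Rice formula in the following standard form, also called
Hammersley's formula. See \cite[Lemma 2.4.1 and Corollary 3.4.2]{HKPV09} and, for
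the present notation, \cite[Proposition 6.1]{Shi12}.

\begin{prop}\label{thm:KR}
Suppose that $\det[S(z_i,z_j)]>0$ for all $n$ and all distinct
$z_1,\dots,z_n\in D$. Then the zeros of $X$ are a.s.~simple, their correlation
functions exist, and at distinct points
\[
\rho^n(z_1,\dots,z_n)
=\frac{\per_{1\le i,j\le n}\big[(\partial_z\partial_{\overline w}S^{(n)})(z_i,z_j)\big]}
{\det_{1\le i,j\le n}[S(z_i,z_j)]}.
\]
\end{prop}

\subsection{Theta function and the factor $h_\alpha$}

The following facts can be read off from the product (\ref{eqn:theta}).
The function $\theta$ is analytic on $\C\setminus\{0\}$. Its zeros are the points
$q^{2k}$, $k\in\Z$, and they are simple. It is positive on $(-\infty,0)$ and on
$(q^2,1)$, and $\theta'(1)=-q_0^2$, where $q_0:=\prod_{k\ge1}(1-q^{2k})$. Finally,
\begin{equation}
\theta(\overline y)=\overline{\theta(y)},\qquad
\theta(q^2y)=\theta(1/y)=-\theta(y)/y.
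\label{eqn:sym}
\end{equation}

\begin{lem}\label{thm:h}
Let $\alpha,\beta\in\A$.
\begin{description}
\item{\rm (i)} The function $h_\alpha$ is analytic on the closed annulus. Its only
zero there is $\alpha$, and $h_\alpha'(\alpha)=q_0^2/\theta(|\alpha|^2)>0$.
\item{\rm (ii)} $|h_\alpha(z)|=1$ if $|z|=1$, and $|h_\alpha(z)|=|\alpha|$ if $|z|=q$.
\item{\rm (iii)} $|h_\alpha(\beta)|=|h_\beta(\alpha)|$.
\end{description}
\end{lem}

\begin{proof}
For $q\le|z|\le1$ we have $q^2<|\overline\alpha z|<1$ and $q<|\alpha/z|<1/q$.
So (i) follows from the location of the zeros of $\theta$ and the value of
$\theta'(1)$. By (\ref{eqn:sym}),
\[
|h_\alpha(z)|
=\Big|\frac{z\,\theta(\alpha/z)}{\theta(\alpha\overline z)}\Big|
=\Big|\frac{\alpha\,\theta(q^2\alpha/z)}{\theta(\alpha\overline z)}\Big|
=\Big|\frac{\alpha\,\theta(z/\alpha)}{\theta(\alpha\overline z)}\Big|.
\]
The theta functions cancel in the first quotient if $\overline z=1/z$, and in the
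second if $\overline z=q^2/z$. This is (ii). The third quotient gives (iii).
\end{proof}

\subsection{Weighted Szeg\H{o} kernel on the diagonal}

The next identity is Kronecker's (see \cite{Wei76}). We prove it by the classical
method for finding the Fourier coefficients of an elliptic function.

\begin{lem}\label{thm:diag}
For $r>0$ and $q^2<|y|<1$,
\begin{equation}
\sum_{k\in\Z}\frac{y^k}{1+rq^{2k}}=\frac{q_0^2\,\theta(-ry)}{\theta(-r)\theta(y)}.
\label{eqn:Kronecker}
\end{equation}
In particular,
\begin{equation}
S(\alpha,\alpha;r)=h_\alpha'(\alpha)\,\frac{\theta(-r|\alpha|^2)}{\theta(-r)},
\qquad\alpha\in\A.
\label{eqn:diag}
\end{equation}
\end{lem}

\begin{proof}
Let $F(y):=\theta(-ry)/\theta(y)$, and let $\sum_kc_ky^k$ be its Laurent series in
$q^2<|y|<1$. By (\ref{eqn:sym}), $F(y/q^2)=-rF(y)$. Hence, for $q^2<t<1$, the
integrals of $F(y)y^{-k-1}/(2\pi\sqrt{-1})$ over $|y|=t$ and $|y|=t/q^2$ are $c_k$
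and $-rq^{2k}c_k$. The only pole between these circles is $y=1$, with residue
$-\theta(-r)/q_0^2$. Therefore $(1+rq^{2k})c_k=\theta(-r)/q_0^2$, which is
(\ref{eqn:Kronecker}). For (\ref{eqn:diag}), take $y=|\alpha|^2$ and use
Lemma~\ref{thm:h}~(i).
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition \ref{thm:key}}\label{sec:proof_key}

(i) Let $f=\sum_ja_jz^j$ be analytic on $\A$. The mean of $|f|^2$ over the circle
$|z|=t$ is $I_t(f)=\sum_j|a_j|^2t^{2j}$. Monotone convergence, applied separately to
the terms with $j\ge0$ and with $j<0$, gives
\[
\|f\|_r^2=\lim_{t\uparrow1}I_t(f)+r\lim_{t\downarrow q}I_t(f).
\]
By Lemma~\ref{thm:h}, $|\gamma_k(z)|^2$ tends uniformly to $1$ as $|z|\uparrow1$ and
to $P_k$ as $|z|\downarrow q$. Hence
\[
\|\gamma_kg\|_r=\|g\|_{rP_k}
\]
for every $g$ analytic on $\A$, whether the two sides are finite or not.
The zeros of $\gamma_k$ in $\A$ are $z_1,\dots,z_k$, and they are simple. So the
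analytic functions vanishing at these points are exactly the products $\gamma_kg$,
and the map in (i) is unitary. It takes an orthonormal basis $\{g_j\}$ of
$H^2_{rP_k}$ to an orthonormal basis $\{\gamma_kg_j\}$ of the subspace. Summing
$\gamma_k(z)g_j(z)\overline{\gamma_k(w)g_j(w)}$ over $j$ gives (\ref{eqn:conditional}).

(ii) Insert (\ref{eqn:conditional}) into (\ref{eqn:Gram}), and use (\ref{eqn:diag})
with the weight $rP_{k-1}$:
\[
\det_{1\le i,j\le n}[S(z_i,z_j;r)]
=\prod_{k=1}^n|\gamma_{k-1}(z_k)|^2\,h_{z_k}'(z_k)\,
\frac{\theta(-rP_k)}{\theta(-rP_{k-1})}.
\]
All the factors are positive, and the theta quotients telescope to
$\theta(-rP_n)/\theta(-r)$. By Lemma~\ref{thm:h}~(iii), what remains is
\[
\prod_{k=1}^n\Big(h_{z_k}'(z_k)\prod_{j<k}|h_{z_j}(z_k)|^2\Big)
=\prod_{k=1}^n\Big(h_{z_k}'(z_k)\prod_{j\ne k}|h_{z_j}(z_k)|\Big)
=\prod_{k=1}^n|\gamma_n'(z_k)|.
\]
This proves (\ref{eqn:det}). \qed

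\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof_main}

Proposition~\ref{thm:KR} applies because of (\ref{eqn:det}). For distinct
$z_1,\dots,z_n$, write
\[
P:=P_n,\qquad M(s):=[S(z_i,z_j;s)]_{1\le i,j\le n},\qquad
\Delta:=\prod_{k=1}^n|\gamma_n'(z_k)|.
\]
Since $\gamma_n$ vanishes at each $z_i$, (\ref{eqn:conditional}) gives
\[
(\partial_z\partial_{\overline w}S^{(n)})(z_i,z_j;r)
=\gamma_n'(z_i)\overline{\gamma_n'(z_j)}\,S(z_i,z_j;rP).
\]
Taking the row and column factors out of the permanent, we obtain
\begin{equation}
\rho^n(z_1,\dots,z_n;r)=\frac{\Delta^2}{\det M(r)}\,\per M(rP).
\label{eqn:rho}
\end{equation}
Now multiply (\ref{eqn:det}) for the weight $r$ by (\ref{eqn:det}) for the weight $rP$:
\[
\det M(r)\,\det M(rP)=\Delta^2\,\frac{\theta(-rP^2)}{\theta(-r)}.
\]
Eliminating $\Delta^2$ from (\ref{eqn:rho}) gives (\ref{eqn:main}) at distinct points.
The remaining $n$-tuples form a null set, on which the right-hand side of
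(\ref{eqn:main}) gives the continuous extension, namely $0$. \qed

\subsection{Proof of Theorem \ref{thm:decay}}\label{sec:proof_decay}

Write $c=x^2=e^t$, $r=e^u$, $\lambda=\log q^2$, and set
\[
L(u):=\log\theta(-e^u),\qquad T(y):=\theta(y)/\theta(-y).
\]
By (\ref{eqn:sym}), $L(u+\lambda)=L(u)-u$ and $T(q^2y)=-T(y)$.
We use (\ref{eqn:main}) for $n=1,2$, together with (\ref{eqn:Kronecker}) and
$\perdet\left[\begin{smallmatrix}a&b\\b&a\end{smallmatrix}\right]=a^4-b^4$.
The result is
\begin{equation}
G(x;r)=\frac{\theta(-rc)^4\,\theta(-rc^3)^4}{\theta(-r)\,\theta(-rc^2)^6\,\theta(-rc^4)}
\,\big\{1-T(c)^4\,T(rc^3)^4\big\}.
\label{eqn:G}
\end{equation}
The exponents $1,4,6,4,1$ show that the first factor is $\exp\{-\delta_t^4L(u)\}$,
where $\delta_tL(u):=L(u+t)-L(u)$. As $t\to0$ we have
$\delta_t^4L(u)=t^4L^{(4)}(u)+O(|t|^5)$ and $T(c)=-q_0^2t/\theta(-1)+O(t^2)$. Hence
\begin{equation}
G(x;r)=1-\{L^{(4)}(u)+B(u)^2\}\,t^4+O(|t|^5),\qquad
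B(u):=\frac{q_0^4\,T(e^u)^2}{\theta(-1)^2}.
\label{eqn:expansion}
\end{equation}
The function $L(u)+u(u-\lambda)/(2\lambda)$ has period $\lambda$, and $\delta_t^4$
annihilates quadratic polynomials. So the right-hand side of (\ref{eqn:G}) has
period $\lambda$ in $t$, and (\ref{eqn:expansion}) also holds as $x\downarrow q$,
with $t$ replaced by $t-\lambda=\log(x^2/q^2)$.

It remains to identify the coefficient. As functions of complex $u$, the three
functions $L''$, $-B$ and $W=\wp(\pi-\sqrt{-1}u)$ are elliptic with periods
$2\pi\sqrt{-1}$ and $\lambda$. Modulo periods each has just one pole, at
$u=\pi\sqrt{-1}$. Its leading term is $-(u-\pi\sqrt{-1})^{-2}$, and its residue
vanishes because it is the only pole. By Liouville's theorem the three functions
differ by constants. Since $B(0)=0$, we get $B=e_1-W$. Also
$L^{(4)}=d^2W/du^2=-(6W^2-g_2/2)$. Thus
\[
-L^{(4)}-B^2=6W^2-g_2/2-(e_1-W)^2=\kappa,
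\]
and both expansions follow. \qed

\section{Concluding Remarks}\label{sec:concluding}

\begin{description}
\item{(1)} The proof accounts for the three weights in (\ref{eqn:main}).
Dividing out a zero at $\alpha$ multiplies the weight of the inner circle by
$|\alpha|^2$. One pass through $z_1,\dots,z_n$ takes $r$ to $rP$ and produces
$\det M(r)$. A second pass takes $rP$ to $rP^2$ and produces $\det M(rP)$.
The prefactor $\theta(-r)/\theta(-rP^2)$ consists of the two ends of this
telescoping product.

\item{(2)} The argument also runs directly on the disk, for the GAF
$\zeta_0/\sqrt{1+r}+\sum_{k\ge1}\zeta_kz^k$ with $r\ge0$. There the squared norm is
$\|f\|_{H^2(\D)}^2+r|f(0)|^2$, and one takes $\theta(y)=1-y$ and
$h_\alpha(z)=(z-\alpha)/(1-\overline\alpha z)$. The equality $|h_\alpha(0)|=|\alpha|$
replaces the condition on the inner circle, and (\ref{eqn:diag}) is the sum of a
geometric series. Sections~\ref{sec:proof_key} and~\ref{sec:proof_main} then prove
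\cite[Corollary 1.4]{KS22} with no elliptic functions and no passage to the limit
$q\to0$.
\end{description}

\end{document}
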